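# Regeneration of the Viterbi process without barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known regeneration theorems for the Viterbi process of a finite-state hidden or pairwise Markov model rely on *barriers*: words of observations that force the optimal path through a given state. We remove this hypothesis. For any regenerative input and any nearest-neighbour decoder there are finitely many disjoint optimal paths, jointly regenerative with the input, and every limit of Viterbi paths merges with one of them. For every irreducible hidden Markov model, it follows that the Viterbi process is a finite mixture of regenerative processes whenever it exists. We also prove existence and regeneration for new classes of models. Finally, we show that for general pairwise models the regeneration theorem of Lember and Sova needs a correction, namely a finite lag.

## 1. Introduction

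### 1.1 Setting

Let $\mathcal X$ be a separable metric space with a $\sigma$-finite measure $\mu$, let $\mathcal Y=\{1,\dots,d\}$, and let $Z_t=(X_t,Y_t)$, $t\ge1$, be a process in $\mathcal X\times\mathcal Y$. It is a *pairwise Markov model* (PMM) if it is a Markov chain with a transition density $q(x,j|x',i)$ with respect to $\mu\times$ counting measure. It is a *hidden Markov model* (HMM) if $q=p_{ij}f_j(x)$.

A *decoder* is a pair of measurable functions $w_1,w$ with values in $[-\infty,\infty)$. The *score* of a path $y=y_{s:t}$ is
$$W(y)=\sum_{u=s}^{t-1}w(X_u,y_u;X_{u+1},y_{u+1}),$$
and $y$ is *admissible* if $W(y)>-\infty$.

The *Viterbi path* $V^n\in\mathcal Y^n$ maximises $w_1(X_1,y_1)+W(y_{1:n})$. We assume that this maximum is a.s. finite for every $n$. Ties are always broken by one fixed lexicographic order, left-to-right or right-to-left, and the word "best" includes this tie-breaking. The *Viterbi process* is $V_t=\lim_nV^n_t$, when these limits exist.

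For a PMM, the *likelihood decoder* has $w=\log q$ and $w_1$ equal to the logarithm of the initial density. Other choices describe, for example, decoding with wrong parameters.

A process $U$ is *regenerative with lag* $h\ge0$ (cf. [14]) if there are finite random times $S_1<S_2<\cdots$, possibly on an extended probability space, such that
$$\big((U_{S_k+t})_{t\ge0},\ (S_{k+j}-S_k)_{j\ge1}\big)$$
has a law not depending on $k$ and is independent of $\big((U_t)_{t<S_k-h},S_1,\dots,S_k\big)$. Lag $0$ is classical regeneration. Our times satisfy $S_{k+1}-S_k>h$, so the cycles are stationary and one-dependent, with i.i.d. lengths.

Our basic hypothesis is the following.

**(H)** $Z$ is classically regenerative, with regeneration times $T_1<T_2<\cdots$.

This is necessary for classical regeneration of $(Z,V)$. By the splitting construction [13, 14], (H) holds for a Markov chain that a.s. visits a set $C$ infinitely often, provided $P(z,\cdot)\ge\varepsilon\nu$ on $C$ for some $\varepsilon>0$ and probability measure $\nu$. If the return time to $C$ has a finite mean, or an exponential moment, uniformly over starting points in $C$, then so does $T_2-T_1$. For an HMM with irreducible $Y$, the times $t\ge2$ with $Y_t=1$ give (H) with an exponential moment.

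### 1.2 Previous results

For HMMs, existence and regeneration of $V$ were proved under dominance conditions on the emissions by Caliebe and Rösler [3] and by Lember and Koloydenko [8]. Koloydenko and Lember [7] treated two-state HMMs with positive transitions and distinct emissions. Large deviation bounds in the barrier setting are in [4].

The most general results I know are due to Lember and Sova [9, 10]. Theorem 2.1 of [10] assumes:

* (R1) a set of strong barriers with a product structure and recurrence properties;
* (R2) a one-step minorisation located at the node of these barriers.

It concludes that barriers occur infinitely often and that $(Z,V)$ is classically regenerative. Under a return-time condition (R3), the mean cycle length is finite.

The applications in [10] need further dominance conditions. For HMMs, each state must dominate all others on some set of observations, which is impossible when $|\mathcal X|<d$. For Gaussian switching autoregressions, [10, Corollary 3.1] requires $p_{11}=\max_ip_{i1}$ and a system of inequalities between the regimes.

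Below, a *barrier set* is a measurable $\mathcal X^*\subset\mathcal X^M$ for which there are a state $i$ and $0\le\ell<M$ such that, a.s.,
$$X_{t-M+1:t}\in\mathcal X^*\ \Longrightarrow\ V^n_{t-\ell}=i\quad\text{for all }n\ge t.\tag{1}$$
The strong barriers of [10] have this property.

### 1.3 New results

**Theorem 1.** Assume (H), and let the decoder be arbitrary. There are a deterministic set $J\subset\mathcal Y$ of size $r\ge1$, an integer $h\ge0$, $\mathcal Y$-valued processes $L^a$ ($a\in J$), and random times $S_k$ with the following properties.

(a) The paths $L^a$ never meet, $L^a_{S_k}=a$, and $(Z,(L^a)_{a\in J})$ is regenerative with lag $h$ at the times $S_k$.

(b) If $T_2-T_1$ has a finite moment of order $p\ge1$, or some finite exponential moment, then so does $S_2-S_1$.

(c) Almost surely, every subsequential limit of $(V^n)$ agrees with one of the $L^a$ from some time on.

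(d) If $r=1$, then $V$ exists, and $V^n_t=V_t$ whenever $t\le S_k$ and $n\ge S_{k+1}$.

(e) One can take $h=0$ in each of these cases:

1. $w$ does not depend on $x'$, as for HMMs;
2. $\mathcal X$ is countable;
3. $Z$ is a PMM, $\mathcal X$ is a Euclidean space with Lebesgue measure, and each $w(\cdot,i;\cdot,j)$ is real-analytic or identically $-\infty$.

For the next theorem we need two definitions. Call a PMM *irreducible* if there is a measurable $\mathcal Z'\subset\mathcal X\times\mathcal Y$ such that $q(z|z')=0$ for $z\notin\mathcal Z'$, and each subset of $\mathcal Z'$ of positive measure is a.s. visited infinitely often. Every HMM with irreducible $Y$ qualifies, with $\mathcal Z'=\{(x,j):f_j(x)>0\}$.

The second is a connectivity condition of the type used in [5, 9].

**(C)** There is a measurable set of words $x_{1:m}$, $m\ge2$, occurring infinitely often in $X$ a.s., such that for each of these words the endpoint pairs $(y_1,y_m)$ of admissible paths form a product set.

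**Theorem 2.** Assume (H), and let $r,h,J,S_k$ be as in Theorem 1.

(A) If $r=1$, or if some barrier set a.s. occurs infinitely often, then $V$ exists and $(Z,V)$ is regenerative with lag $h$.

(B) Suppose that $Z$ is an irreducible PMM with the likelihood decoder, or that (C) holds. If $V$ exists a.s., then there is a $J$-valued random variable $\kappa$ such that, conditionally on $\kappa$, $(Z,V)$ is regenerative with lag $h$.

In both cases the inter-regeneration times have the law of $S_2-S_1$.

In particular, **for every HMM with irreducible hidden chain, if the Viterbi process exists a.s., then $(Z,V)$ is a mixture of at most $d$ classically regenerative processes whose cycle lengths have an exponential moment.** Nothing is assumed about the emissions.

The third theorem proves existence, with non-degeneracy in place of dominance.

**(N)** There is $m\ge3$ with the following property. For any $y,y'\in\mathcal Y^m$ differing at every coordinate, for $\mu^2$-a.e. $(x_1,x_m)$, and for every real $c$,
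$$\mu^{m-2}\{x_{2:m-1}:W(y)=W(y')+c>-\infty\}=0.$$

For an HMM, (N) holds with $m=3$ if $\mu\{f_i=cf_j>0\}=0$ for all $i\ne j$ and $c>0$.

**Theorem 3.** In each of the following cases $r=1$, so $V$ exists and $(Z,V)$ is regenerative with lag $h$.

(a) $Z$ is a PMM, and (H), (C) and (N) hold.

(b) $Y$ is a Markov chain with primitive matrix $(p_{ij})$, and $X_t=F_{Y_t}X_{t-1}+\xi_t(Y_t)$ with independent non-degenerate Gaussian noises $\xi_t(i)\sim N(m_i,\Sigma_i)$. Moreover, one of the following holds:

* the triples $(F_i,m_i,\Sigma_i)$ are distinct and $\max_i\|F_i\|_1<1$;
* the matrices $\Sigma_i^{-1}F_i$ are distinct and $\max_i\sum_jp_{ij}\|F_j\|_1<1$.

(c) $Z$ is an HMM with $2\le|\mathcal X|<\infty$ and any given primitive $(p_{ij})$, and the emission probabilities lie outside a certain Lebesgue-null set.

In (b) and (c) the decoder is the likelihood decoder. There (H) holds automatically, $h=0$, and the cycle length has an exponential moment.

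**Comparison with [10].** The proof in [10] derives from (R1) and (R2) both (H) and the infinite occurrence of barriers, and from (R3) that $E(T_2-T_1)<\infty$. So Theorem 2(A) alone extends [10, Theorem 2.1], once a lag is allowed. The lag cannot be omitted in general, even under (R1)–(R3); see Proposition 4. That example does not affect Markov switching models, where $q=p_{ij}f_j(x|x')$. For such models outside the cases of Theorem 1(e), [10] obtains lag $0$ from (R1) and (R2), whereas we assert only a finite lag.

**Sources of ideas.** The number $r$ and the gates below are max-plus analogues of the class degree and minimal transition blocks of Allahbakhshi and Quas [1]. Lemma 9 parallels the structure theory in [2]. Busemann functions are borrowed from first-passage percolation. The thinning in Section 4 is a form of the classical small-set argument [13, Chapter 5], and Proposition 4 is in the spirit of [6]. Memory loss for max-plus products is due to Mairesse [11]. The proof of Theorem 3(c) adapts Merlet's genericity argument [12] to the constrained matrices of an HMM.

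## 2. Sharpness

**Proposition 4.** There is a PMM satisfying (R1)–(R3) of [10] for which $(Z,V)$ is not classically regenerative.

*Proof.* Let $\mathcal X=\mathbb R/\mathbb Z$ with Lebesgue measure, and let $d=2$. Partition $\mathcal X$ into Borel sets $E_1,E_2$, each meeting every arc in positive measure. Take the uniform initial law and
$$q(x,j|x',i)=\tfrac12g_i(x-x'),\qquad g_i=\tfrac12+\frac{\mathbf 1_{E_i}}{2\mu(E_i)}.$$
The likelihood is $2^{-n}\prod_{t<n}g_{y_t}(x_{t+1}-x_t)$. Hence $V_t=i$ exactly when $X_{t+1}-X_t\in E_i$.

The set $\mathcal X^*=\mathcal X\times\{(x_2,x_3):x_3-x_2\in E_1\}$ consists of strong $1$-barriers of order $1$, and it has the product form required in (R1). In the notation of [10], take $i_0=i_1=1$, so that $\mathcal Z_0=\mathcal Z_1=\mathcal X\times\{1\}$. The remaining conditions hold because $q\ge1/4$ and $Y$ is i.i.d. uniform.

Suppose $S\ge2$ were a classical regeneration time of $(Z,V)$. Condition on an event $\{S=n,\ V_{n-1}=i\}$ of positive probability. Then $X_{n-1}$ and $X_n$ are independent, with densities $u$ and $v$. The density of $X_n-X_{n-1}$ dominates
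$$x\mapsto\int\min(u(s),1)\min(v(s+x),1)\,ds.$$
This function is continuous and not identically zero, so it is positive on an arc. But $X_n-X_{n-1}\in E_i$ a.s. under the conditioning, a contradiction. ∎

The step of [10] that fails here is the final passage from $Z$ to $(Z,V)$. Even when $S$ is a node, $V_{S-1}$ can depend on $X_S$.

Two further examples concern Theorem 2(B). Both are two-state HMMs with $f_1=f_2$.

* *Existence must be assumed.* Take $p_{12}=0.9$, $p_{21}=0.8$ and initial law $(0.49,0.51)$. The Viterbi path alternates, and $V_1^n$ equals $2$ for odd $n$ and $1$ for even $n$.
* *Conditioning on $\kappa$ is needed.* Take $p_{11}=p_{22}=0.9$, and an initial law under which $X_1=Y_1$ is uniform. Then $V_t=Y_1$ for all $t$, which is not regenerative with any lag.

## 3. Lanes

Assume (H) from now on. The cycles $Z_{T_k:T_{k+1}-1}$, $k\ge1$, are i.i.d. and independent of the initial delay. Extend them to an i.i.d. sequence indexed by $\mathbb Z$ and concatenate. This gives a two-sided process that agrees with $Z$ from time $T_1$ on. In this section $X$ denotes its observation component.

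The shift by one cycle is ergodic. We will use the following principle.

**(P)** If a set of times depends measurably and shift-covariantly on the cycles and is a.s. finite, then it is a.s. empty.

Indeed, the events "cycle $k$ is the first to contain a point of the set", $k\in\mathbb Z$, are disjoint and equally likely.

A finite path is a *geodesic* if it is admissible and is the best path with its time interval and endpoints. Subpaths of geodesics are geodesics. Two geodesics that meet at two times agree between those times. An infinite path is a geodesic if all its finite subpaths are. A *lane* is a geodesic indexed by $\mathbb Z$.

By compactness of $\mathcal Y^{\mathbb Z}$, the restrictions to $[s,t]$ of the geodesics on $[s-n,t+n]$ form finite sets that decrease, as $n\to\infty$, to the set of restrictions of lanes. In particular, the set of lanes depends measurably on $X$.

**Lemma 5.** The number of lanes is a.s. a constant $r\in\{1,\dots,d\}$, and distinct lanes never meet.

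*Proof.* The paths $V^n$ show that an admissible path crosses cycles $1,\dots,k$ for every $k$. By stationarity, one crosses every finite window. Compactness then gives a lane.

Finitely many distinct lanes have distinct endpoint pairs on a large enough window. So there are at most $d^2$ lanes.

The times at which two distinct lanes agree form an interval other than $\mathbb Z$. Apply (P) to the set of finite endpoints of all these intervals: the intervals must be empty. So the lanes are disjoint and number at most $d$. Their number is constant by ergodicity. ∎

A word $x_{s:t}$ is a *gate centred at* $u\in(s,t]$ if the geodesics on $[s,t]$ use exactly $r$ pairs $(y_{u-1},y_u)$. Almost surely, all sufficiently large windows around $u$ are gates. Wherever a gate occurs, its $r$ pairs must be those of the $r$ disjoint lanes. Hence **every geodesic that crosses a gate is on a lane at its centre.**

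For lanes $a,b$ and $s\le t$, let $W_{ab}(s,t)$ be the largest score of a path from $(s,a_s)$ to $(t,b_t)$. Note that $W_{aa}$ is additive in the time interval. Put $D_{ab}=W_{aa}-W_{bb}$.

Write $a\to b$ if $W_{ab}(s,t)>-\infty$ for some $s<t$. The set of possible $s$ is closed downwards, and the set of possible $t$ is closed upwards. By (P), applied to the finite endpoints of all such sets, both sets equal $\mathbb Z$ whenever $a\to b$. Thus $\to$ is reflexive and transitive. Write $a\leftrightarrow b$ if $a\to b$ and $b\to a$.

**Lemma 6.** If $a\leftrightarrow b$, then $B_{ab}(s)=\lim_{t\to\infty}[W_{ab}(s,t)-W_{bb}(s,t)]$ is a finite nondecreasing limit, and
$$B_{ab}(s)=D_{ab}(s,t)+B_{ab}(t)\qquad(s\le t).\tag{2}$$

*Proof.* Extending paths along $b$ shows that the expression is nondecreasing in $t$. It is eventually finite because $a\to b$. Choose $s'<s$ with $W_{ba}(s',s)>-\infty$. The inequality $W_{ba}(s',s)+W_{ab}(s,t)\le W_{bb}(s',t)$ bounds the expression from above.

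Following $a$ on $[s,t]$ gives "$\ge$" in (2). Sum this inequality over all ordered pairs $a\leftrightarrow b$. The terms $D_{ab}$ cancel, so $\sum B_{ab}(s)$ is nonincreasing in $s$. Its values at the times $T_k$, $k\in\mathbb Z$, form a stationary sequence, so it is constant. Hence each inequality is an equality. ∎

For $a\leftrightarrow b$ define the *deficit*
$$e_{ab}(s,t)=B_{ab}(s)+W_{bb}(s,t)-W_{ab}(s,t)\ge0.$$
It tends to $0$ as $t\to\infty$. If $s<s'<t$ and $e_{ab}(s',t)<\infty$, then (2) gives
$$0\le W_{ab}(s,t)-W_{aa}(s,s')-W_{ab}(s',t)=e_{ab}(s',t)-e_{ab}(s,t).\tag{3}$$

Two gates reveal where the lanes are at two times. The next lemma shows that the observations in between reveal how these positions are matched.

**Lemma 7.** Almost surely, for all $s\le t$, the set of restrictions of the lanes to $[s,t]$ is a fixed measurable function of $X_{s:t}$ and of the two sets of states that the lanes occupy at times $s$ and $t$.

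*Proof.* We may assume $s<t$. Reversing time if necessary, we may also assume that the order is left-to-right.

Consider all bijections between the two sets of states, joining each matched pair by its geodesic. These bijections correspond to permutations $\sigma$ of the lanes. We prove two claims.

1. The identity maximises $\sum_aW_{a,\sigma a}(s,t)$.
2. If $\sigma$ is another maximiser and $\sigma a\ne a$, then $a_{s:t}$ lexicographically precedes the geodesic from $(s,a_s)$ to $(t,(\sigma a)_t)$.

These give the required rule: among the maximising bijections, choose the one whose geodesic from every starting state is lexicographically first.

Let the total score of $\sigma$ be finite, and let $(a_1,\dots,a_k)$, $k\ge2$, be one of its cycles, with $a_{k+1}=a_1$. All these lanes are related by $\leftrightarrow$. Put
$$B^*=\sum_{m=1}^kB_{a_ma_{m+1}}(s),\qquad e_m=e_{a_ma_{m+1}}.$$
For $s=t_0<\dots<t_k$, concatenate the geodesics from lane $a_m$ at time $t_{m-1}$ to lane $a_{m+1}$ at time $t_m$. By (2), the $m$-th piece has score
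$$B_{a_ma_{m+1}}(s)+W_{a_{m+1}a_{m+1}}(s,t_m)-W_{a_ma_m}(s,t_{m-1})-e_m(t_{m-1},t_m).$$
So the whole path has score
$$W_{a_1a_1}(s,t_k)+B^*-\sum_me_m(t_{m-1},t_m).\tag{4}$$
This is at most $W_{a_1a_1}(s,t_k)$. The deficits can be made arbitrarily small by choosing the $t_m$ successively, so $B^*\le0$. Therefore
$$\sum_m\big[W_{a_ma_{m+1}}(s,t)-W_{a_ma_m}(s,t)\big]=B^*-\sum_me_m(s,t)\le0.$$
Summing over the cycles of $\sigma$ proves the first claim.

If $\sigma$ is a maximiser, then $B^*=0$ and $e_m(s,t)=0$ for every $m$. For any pair $a\leftrightarrow b$, the set of $u$ such that $e_{ab}(u,v)=0$ for some $v>u$ is closed downwards, by (3). By (P) it is empty or equal to $\mathbb Z$. We can therefore take $t_1=t$ and choose $t_2,\dots,t_k$ so that all deficits in (4) vanish.

The resulting path has the same endpoints and score as lane $a_1$ on $[s,t_k]$. Hence the lane precedes it. The two paths differ at time $t$, so their order is decided on $[s,t]$. Since any element of the cycle can serve as $a_1$, the second claim follows. ∎

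## 4. Proof of Theorem 1

### Step 1: a fixed type of gate

Call $N$ consecutive cycles a *block*, and let $\rho$ be its law. For $N$ large, there is a set $E$ of pairs of blocks, with $\rho^2(E)>0$, such that each pair in $E$ forms a gate centred at the first time of its second block.

Shrink $E$ so that the two block lengths and the $r$ pairs of states at the centre are constant on $E$. These pairs are the graph of a bijection $J^-\to J$ between two $r$-element sets of states.

### Step 2: markers

We divide the cycles after $T_1$ into consecutive i.i.d. *groups*. Each group has a *head*, a *middle* and a *tail*. Certain groups, called *markers*, will have independent head and tail.

**The rectangle case.** Suppose that $E$ contains, up to a null set, a rectangle $A\times A'$ of positive measure. A group then consists of two blocks, its head and tail, and has an empty middle. It is a marker if it lies in $A\times A'$. Put $h=0$.

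This covers the cases in (e). If $\mathcal X$ is countable, $E$ contains a point of positive mass. For the other two cases, call a set *good* if it is a countable union of rectangles up to a null set. Finite unions and intersections of good sets are good. With the block lengths fixed, $E$ is built by these operations from sets of the following forms:

* a given path is admissible, or is not admissible;
* two given paths are admissible and $W(y)<W(y')$;
* two given paths are admissible and $W(y)=W(y')$.

In case 1, a score is a function of the first block plus a function of the second. So the admissibility sets are good, and each comparison reads $F<G$ or $F=G$ for independent real variables $F,G$. The first event is good by separation with rationals. The second is, up to a null set, a union over the common atoms of $F$ and $G$.

In case 3, admissibility does not depend on the observations, and strict inequalities define open sets. An equality of analytic functions holds either everywhere or on a Lebesgue-null set, and the observations in a pair of blocks have a density.

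So in both cases $E$ is good and contains the required rectangle.

**The general case.** A group consists of four blocks: the head $\omega_1$, the middle $(\omega_2,\omega_3)$ and the tail $\omega_4$. The rule of Lemma 7 assigns to $(\omega_2,\omega_3)$ a bijection $J\to J^-$; where the rule gives none, assign a fixed one. Choose a level set $H$ of this assignment such that
$$E'=\{(\omega_1,\omega_2)\in E,\ (\omega_2,\omega_3)\in H,\ (\omega_3,\omega_4)\in E\}$$
has positive measure. On $E'$ the middle has a constant length $h$.

Let $\psi(\omega_1,\omega_4)$ be the $\rho^2$-measure of the corresponding section of $E'$. Then $\psi=\langle u_{\omega_1},v_{\omega_4}\rangle$ in the separable space $L^2(\rho)$, where
$$u_{\omega_1}=\mathbf 1_E(\omega_1,\cdot),\qquad v_{\omega_4}=\int\mathbf 1_H(\cdot,\omega_3)\mathbf 1_E(\omega_3,\omega_4)\,\rho(d\omega_3).$$
For some $\varepsilon>0$, the set $\{\psi>\varepsilon\}$ has positive measure. The open set $\{(u,v):\langle u,v\rangle>\varepsilon\}$ is a countable union of products of balls. Hence $\psi>\varepsilon$ on a rectangle $A\times A'$ of positive measure.

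Using independent randomisation, declare a group in $E'$ with $(\omega_1,\omega_4)\in A\times A'$ to be a marker with probability $\varepsilon/\psi(\omega_1,\omega_4)$. The head and tail of a marker then have law $\rho(\cdot|A)\otimes\rho(\cdot|A')$.

**Summary.** In both cases the lanes occupy $J^-$ at the last time of a marker's head, and $J$ at the first time of its tail. They join these two sets by a deterministic bijection. From now on, a group includes the information whether it is a marker.

### Step 3: regeneration

Let $R_k$ be the first time of the tail of the $k$-th marker. Let $\mathcal P_k$ be the $\sigma$-field generated by the delay, all groups before that marker, and its head. Let $Q_k$ consist of its tail and all later groups.

The markers are i.i.d. and independent of the delay and of the intervening runs of groups. Their heads and tails are independent. Hence $Q_k$ is independent of $\mathcal P_k$, and its law does not depend on $k$.

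Apply Lemma 7 on the middles and on the intervals $[R_k,R_{k+1}-h-1]$. This gives three facts.

* The lanes on $[R_k,\infty)$, labelled by their positions at $R_k$, are a fixed function of $Q_k$.
* The lanes on $[R_1,R_k-h-1]$ are $\mathcal P_k$-measurable.
* The permutation $\pi_k$ of $J$ that the lanes induce from $R_k$ to $R_{k+1}$ depends only on the $k$-th tail, the following run of non-markers, and the $(k+1)$-st head.

So $\pi_k$ is $\mathcal P_{k+1}$-measurable, and the $\pi_k$ are i.i.d.

Let $1=\nu_1<\nu_2<\cdots$ be the indices $k$ for which $\pi_{k-1}\cdots\pi_1$ is the identity. These are the return times of a random walk on a finite group. They are finite $(\mathcal P_k)$-stopping times, and $\nu_2$ has an exponential tail. Put
$$S_j=R_{\nu_j},\qquad\mathcal F_j=\mathcal P_{\nu_j}.$$
Then
$$Q_{\nu_j}\text{ is independent of }\mathcal F_j\text{, and its law does not depend on }j.\tag{5}$$

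For $a\in J$, let $L^a$ be the lane through $(S_1,a)$ from time $S_1$ on, and put $L_t^a=a$ for $t<S_1$. Then $L^a_{S_j}=a$ for all $j$. The process $(Z,L)$ before time $S_j-h$, and the times $S_1,\dots,S_j$, are $\mathcal F_j$-measurable. The process from $S_j$ on, and the later increments of $S$, are a fixed function of $Q_{\nu_j}$. Thus (5) proves (a).

### Step 4: moments

For nonnegative i.i.d. variables $\ell_g$ and any positive integer-valued $G$, the Cauchy–Schwarz inequality gives
$$E\exp\Big(\theta\sum_{g\le G}\ell_g\Big)\le\sum_n\big(Ee^{2\theta\ell_1}\big)^{n/2}P(G=n)^{1/2}.\tag{6}$$
This is finite for small $\theta>0$ if $\ell_1$ and $G$ have exponential tails.

Let $G$ be the index of the group that is marker number $\nu_2$. It is a sum of $\nu_2$ terms of an i.i.d. geometric sequence, so it has an exponential tail by (6). Now let $\ell_g$ be the length of group $g$. Since $S_2-S_1\le\sum_{g\le G}\ell_g$, (6) gives the exponential case of (b).

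The event $\{G\ge g\}$ depends only on the first $g-1$ groups. Hence
$$\|S_2-S_1\|_p\le\|\ell_1\|_p\sum_gP(G\ge g)^{1/p},$$
which gives the rest of (b).

### Step 5: Viterbi paths

The path $V^n$ is a geodesic. For $n\ge S_{k+1}$ it crosses the gate centred at $S_k$, so $V^n_{S_k}\in J$.

A subsequential limit of $(V^n)$ is therefore a geodesic that meets some $L^a$ at infinitely many $S_k$. It agrees with $L^a$ after the first of these times. This proves (c).

If $J=\{a\}$, then for all $n\ge S_{k+1}$ the path $V^n_{1:S_k}$ is the best path ending at $(S_k,a)$, with $w_1$ included. This does not depend on $n$, which proves (d). ∎

## 5. Proof of Theorem 2

By Theorem 1(c), $V$ eventually follows a lane. The difficulty is that the choice of lane, and the time of merging, might depend on the entire future. We show that they can be read off at a stopping time. From now on we identify the lane $L^a$ with its label $a$.

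### 5.1 Preliminary lemmas

Let $\eta_j$ be the part of $Q_{\nu_j}$ covering the times $[S_j,S_{j+1})$. The sequence $(\eta_j,\eta_{j+1},\dots)$ carries the same information as $Q_{\nu_j}$, and $\eta_j$ is $\mathcal F_{j+2}$-measurable. By (5), $(\eta_j)$ is stationary and one-dependent, so its tail $\sigma$-field is trivial. This yields a zero–one law.

**(Z)** If the events $C_j=\{(\eta_j,\eta_{j+1},\dots)\in C\}$ satisfy $C_j\subset C_{j+1}$ a.s., then they are a.s. equal and have probability $0$ or $1$.

The sequence $(\eta_j)$ is also Markov. Indeed, given $\eta_1,\dots,\eta_j$, the law of $Q_{\nu_{j+1}}$ depends only on the head and middle of marker $\nu_{j+1}$, and these belong to $\eta_j$.

**Lemma 8.** Suppose that $\Lambda_j=\Lambda(\eta_j,\eta_{j+1},\dots)\in[-\infty,\infty]$ satisfies $\Lambda_j=D_{ab}(S_j,S_{j+1})+\Lambda_{j+1}$ a.s. Then $\Lambda_j=\phi(\eta_j)$ a.s. for some measurable $\phi$.

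*Proof.* By (Z), the events $\{\Lambda_j=\infty\}$ and $\{\Lambda_j=-\infty\}$ are trivial. So we may assume that $\Lambda_j$ is finite.

The difference $\Lambda_1-\Lambda_n=D_{ab}(S_1,S_n)$ is a function of $\eta_1,\dots,\eta_n$. By the Markov property and martingale convergence,
$$\big|E[e^{\mathrm i\theta\Lambda_n}\mid\eta_n]\big|=\big|E[e^{\mathrm i\theta\Lambda_1}\mid\eta_1,\dots,\eta_n]\big|\longrightarrow1\quad\text{a.s.}$$
The law of the left side does not depend on $n$, so it equals $1$ a.s. Thus $e^{\mathrm i\theta\Lambda_n}$ is a.s. a function of $\eta_n$ for every rational $\theta$, and hence so is $\Lambda_n$. ∎

**Lemma 9.** Under (C), $a\to b$ for all lanes $a,b$. For an irreducible PMM with the likelihood decoder, the relation $\to$ is symmetric.

*Proof.* Suppose a word from (C) occurs on $[s,t]$ with $s\ge T_1$. The pairs $(a_s,a_t)$ and $(b_s,b_t)$ are endpoint pairs of admissible paths. Hence so is $(a_s,b_t)$.

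For the second statement, let $n(a)=\#\{b:a\to b\}$. By ergodicity,
$$n_0=\sum_an(a),\qquad n_-=\min_an(a),\qquad n_+=\max_an(a)$$
are a.s. constant.

Call a word $x_{1:m}$ a *witness* if, for some $1\le u<v\le m$, both of the following hold:

* its geodesics on $[1,m]$ have exactly $r$ restrictions to $[u,v]$;
* for exactly $n_0$ ordered pairs of these restrictions, an admissible path on $[u,v]$ leads from the start of the first to the end of the second.

Wherever a witness occurs, these restrictions are those of the lanes, and the word reveals the whole relation $\to$. Witnesses occur a.s.: first take $[u,v]$ large enough to exhibit all $n_0$ relations, and then take the surrounding window large. By stationarity, they occur after time $T_1$ with positive probability. Words of $X$ starting after time $1$ have densities.

Consequently there are $m$, $u$, a set $A$ of witnesses with $\mu^m(A)>0$, and paths $y^-,y^+\in\mathcal Y^m$ such that, for every $x\in A$:

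* both paths are admissible, and $(x_1,y_1^\pm)\in\mathcal Z'$;
* wherever $x$ occurs, $y_u^\pm$ lies on a lane with $n(\cdot)=n_\pm$.

Here $y^\pm$ are chosen as pieces of lanes attaining $n_\pm$. They start in $\mathcal Z'$ because every point of a lane has an admissible predecessor.

By Fubini's theorem, for each sign there is a subset of $\mathcal Z'$ of positive measure from which $Z$ follows the pattern $A\times\{y^\pm\}$ with probability bounded away from zero. By irreducibility and the conditional Borel–Cantelli lemma, $Z$ follows both patterns infinitely often.

The true path $Y$ is a.s. admissible. So it leads from a lane with $n(\cdot)=n_-$ to a lane with $n(\cdot)=n_+$. Transitivity gives $n_-\ge n_+$, so $n(\cdot)$ is constant.

Finally, if $a\to b$, then $\{c:b\to c\}\subset\{c:a\to c\}$. These sets have the same size, so they are equal, and $b\to a$. ∎

### 5.2 A reduction

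Suppose that $V$ exists a.s., and let $\kappa$ be the lane that it eventually follows.

Let $\gamma^n_{j,a}$ be the best path on $[S_j,n]$ that starts at $a\in J$ and has a free end. Let $\beta^n_{j,a}\in\mathbb R$ be its score. If this path passes through $(S_{j+1},a)$, then it continues as $\gamma^n_{j+1,a}$. So the events
$$\{\gamma^n_{j,a}\to L^a\text{ pointwise on }[S_j,\infty)\}$$
increase with $j$. By (Z) they are a.s. equal and trivial. Call $a$ *stable* if they have probability one.

If $V_{S_j}=a$, then $V^n_{S_j:n}=\gamma^n_{j,a}$ for all large $n$. It follows that $\kappa$ is a.s. stable. It also follows that if $V_{S_j}=a$ with $a$ stable, then $V=L^a$ from $S_j$ on.

Consider the following condition.

**(∗)** There are events $H_{j,k,a}\in\mathcal F_k$, indexed by $j<k$ and stable $a$, whose union has probability one, such that $H_{j,k,a}\subset\{V_{S_j}=a\}$ a.s.

Assume (∗), and let $K$ be the least $k$ for which some $H_{j,k,a}$ occurs. This is a finite $(\mathcal F_k)$-stopping time.

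On $H_{j,k,a}$ we have $\kappa=a$. Moreover, $V_{1:S_j}$ is the best path ending at $(S_j,a)$, which is a function of $X_{1:S_j}$, and afterwards $V=L^a$. Hence, for every $l\ge0$, both $\kappa$ and $(Z_t,V_t)_{t<S_{K+l}-h}$ are $\mathcal F_{K+l}$-measurable up to null sets.

Property (5) extends to the stopping times $K+l$. Therefore, conditionally on $\kappa$, the process $(Z,V)$ is regenerative with lag $h$ at the times $S_K,S_{K+1},\dots$, and its cycle length has the law of $S_2-S_1$.

It remains to verify (∗) and, in case (A), to show that $\kappa$ is constant.

### 5.3 Proof of (A)

If $r=1$, both facts follow at once from Theorem 1(d).

Suppose that a barrier set occurs infinitely often. By (1), $V$ exists, and a barrier ending at time $t$ determines $V_{1:t-\ell}$ as a function of $X_{1:t}$. Let $H_{j,k,a}$ be the event that some barrier ends in $[S_j+\ell,S_k-h)$ and determines $V_{S_j}=a$. These events satisfy (∗).

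For $a\in J$, consider the event that $L^a_{t-\ell}=i$ for all sufficiently large times $t$ at which a barrier ends. It is a tail event of $(\eta_j)$, and it contains $\{\kappa=a\}$. For different $a$ these events are a.s. disjoint, because the lanes never meet. Hence $\kappa$ is a.s. constant.

### 5.4 Proof of (B)

By Lemma 9, $\to$ is symmetric. We show that, for stable $a$, the event $\{V_{S_j}=a\}$ is a.s. determined by $X_{1:S_j}$ and $\eta_j$. Then (∗) holds with $k=j+2$.

Let $b\in J$, $k>j+1$ and $n\ge S_{k+1}$. The geodesic $\gamma^n_{j,b}$ is on some lane $c$ at time $S_k$, and $c\leftrightarrow b$ by symmetry. Thus
$$\beta^n_{j,b}=W_{bc}(S_j,S_k)+\beta^n_{k,c},\qquad\beta^n_{j+1,b}\ge W_{bc}(S_{j+1},S_k)+\beta^n_{k,c}.$$
By (3),
$$0\le\beta^n_{j,b}-W_{bb}(S_j,S_{j+1})-\beta^n_{j+1,b}\le\max_{c\leftrightarrow b}e_{bc}(S_{j+1},S_k).\tag{7}$$
Letting $n\to\infty$ and then $k\to\infty$ shows that the middle expression tends to $0$. For a stable lane it equals $0$ for all large $n$.

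Fix a stable $a$ and $b\ne a$. Put
$$\Delta_j^n=\beta^n_{j,a}-\beta^n_{j,b},\qquad\Lambda_j=\liminf_n\Delta_j^n.$$
By (7), $\Lambda_j=D_{ab}(S_j,S_{j+1})+\Lambda_{j+1}$. By Lemma 8, $\Lambda_j$ is a function of $\eta_j$.

Let $u_b$ be the largest value of $w_1+W$ over paths on $[1,S_j]$ ending at $b$. It is a function of $X_{1:S_j}$. We have $V_{S_j}=a$ if and only if $u_a>-\infty$ and the following holds for each $b\in J\setminus\{a\}$ with $u_b>-\infty$:

> for all large $n$, the best path of length $n$ through $(S_j,a)$ beats the best one through $(S_j,b)$.

The difference between their total scores is $\Delta^n_j-(u_b-u_a)$. So the statement is true if $u_b-u_a<\Lambda_j$ and false if $u_b-u_a>\Lambda_j$. In the remaining case, $\Lambda_j$ is finite and the statement is the event
$$C_j=\{\text{for all large }n:\ \Delta^n_j>\Lambda_j,\text{ or }\Delta^n_j=\Lambda_j\text{ and the tie goes to }a\}.$$

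The two competing paths differ at time $S_j$. With the left-to-right order, ties therefore go always to $a$ or always to $b$, and $X_{1:S_j}$ determines which. With the right-to-left order, ties are decided by comparing $\gamma^n_{j,a}$ with $\gamma^n_{j,b}$. Under each of these three conventions, $C_j$ is a fixed event of $(\eta_j,\eta_{j+1},\dots)$. It suffices to show that it is trivial under each.

By stability of $a$ and the left inequality in (7), for all large $n$,
$$\Delta^n_{j+1}-\Lambda_{j+1}\ge\Delta^n_j-\Lambda_j.\tag{8}$$
For the first two conventions this gives $C_j\subset C_{j+1}$.

For the third, we must also treat the case where both sides of (8) vanish and $\gamma^n_{j,a}$ precedes $\gamma^n_{j,b}$. Then lane $b$ on $[S_j,S_{j+1}]$, followed by $\gamma^n_{j+1,b}$, has score $\beta^n_{j,b}$. So this path does not precede $\gamma^n_{j,b}$, and hence $\gamma^n_{j,a}$ precedes it. These two paths differ at $S_{j+1}$, so their right-to-left order is decided on $[S_{j+1},n]$. Thus $\gamma^n_{j+1,a}$ precedes $\gamma^n_{j+1,b}$, and again $C_j\subset C_{j+1}$.

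By (Z), $C_j$ is trivial under each convention. This proves (∗) and completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

### Part (a)

Suppose that $a\ne b$ are lanes. By Lemma 9, $a\leftrightarrow b$. Apply Lemma 8 to $\Lambda_j=B_{ab}(S_j)$, using (2). With $m$ as in (N) and $k=m+2$, we obtain
$$D_{ab}(S_1,S_k)=\phi(\eta_1)-\phi(\eta_k)\quad\text{a.s.}\tag{9}$$

Up to time $S_{k+1}$, consider the times $T_i$ and $S_i$, the marker indicators, the states $Y_t$, and the lanes. These data have only countably many possible values. Fix a value of positive probability.

Then (9) becomes a fixed equation in the variables $X_{S_1:S_{k+1}-1}$, with all terms finite. The interval $[S_2,S_2+m-1]$ lies strictly between the times covered by $\eta_1$ and those covered by $\eta_k$. Its interior variables enter (9) only through $W(y)-W(y')$, where $y,y'$ are the pieces of the two lanes on this interval.

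These pieces differ at every coordinate. By (N) and Fubini's theorem, the solutions form a null set for the product of copies of $\mu$. But $S_1\ge2$, and words of $X$ starting after time $1$ have densities. This contradiction gives $r=1$.

### Part (b)

Under either alternative,
$$E[\|X_2\|_1\mid Z_1=(x,i)]\le\lambda\|x\|_1+c$$
for some $\lambda<1$ and $c<\infty$. By primitivity and the positivity and continuity of Gaussian densities, the chain is irreducible and aperiodic, and bounded sets are small.

The set $\{\|x\|_1\le1\}\times\{1\}$ has a one-step minorisation. By the geometric drift theorem [13, Chapter 15], it is a.s. visited infinitely often, and its return time has an exponential moment uniformly over starting points in it. So (H) holds with an exponential moment.

Condition (C) follows from primitivity, and case 3 of Theorem 1(e) applies. It remains to check (N). Take $m=d^2+2$, and let $y,y'$ be admissible paths that differ everywhere. Then $W(y)-W(y')$ is a polynomial in $x_{1:m}$. If it depends on an interior variable, then for a.e. $(x_1,x_m)$ it is a nonconstant polynomial in $x_{2:m-1}$, and its level sets are null.

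Suppose that it depends on no interior variable. Let $f_j(\cdot|x')$ be the density of $N(F_jx'+m_j,\Sigma_j)$. Up to a constant, the polynomial is $\sum_{t=2}^m\varphi_t$, where
$$\varphi_t=\log f_{y_t}(x_t|x_{t-1})-\log f_{y'_t}(x_t|x_{t-1}).$$
The mixed term of $\varphi_t$ is
$$x_t^\top\big(\Sigma_{y_t}^{-1}F_{y_t}-\Sigma_{y'_t}^{-1}F_{y'_t}\big)x_{t-1},$$
and it must vanish. This is impossible under the second alternative.

Under the first alternative, write
$$\varphi_t=g_t(x_t)-\tilde g_t(x_{t-1})+c_t,\qquad g_t(0)=\tilde g_t(0)=0.$$
The polynomial $g_t$ depends only on the pair $(y_t,y'_t)$. Cancellation of the interior variables gives $\tilde g_{t+1}=g_t$ for $2\le t<m$.

By the pigeonhole principle, there are $2\le s<t\le m$ with $(y_s,y_s')=(y_t,y_t')$. Put $g=g_s=g_t$. Then
$$\sum_{u=s+1}^t\varphi_u=g(x_t)-g(x_s)+c'$$
for a constant $c'$. Let $\mathsf K$ and $\tilde{\mathsf K}$ be the transition densities from $x_s$ to $x_t$ along $y$ and $y'$. Integrating out the intermediate variables gives $\mathsf K(x,z)=\tilde{\mathsf K}(x,z)e^{g(z)-g(x)+c'}$. For the iterated kernels this yields
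$$\mathsf K^n(x,0)/\tilde{\mathsf K}^n(x,0)=e^{nc'-g(x)}.$$

Both kernels are non-degenerate Gaussian autoregressions with contracting matrices. So the left side tends to a positive finite limit that does not depend on $x$. Hence $g$ is constant, that is, $g=0$.

Therefore $f_{y_s}(\cdot|x')$ and $f_{y'_s}(\cdot|x')$ are proportional, and thus equal, for every $x'$. This contradicts the distinctness of the triples. So (N) holds, and part (a) applies.

### Part (c)

Hypothesis (H) holds with an exponential moment, and case 1 of Theorem 1(e) applies.

Fix two letters $0,1\in\mathcal X$. Call the emission probabilities *generic* if they are all positive and no nontrivial rational combination of the $2d$ numbers $\log f_j(0),\log f_j(1)$ lies in the rational span of the finite numbers $\log p_{ij}$. Apart from the boundary, this excludes countably many level sets of nonconstant analytic functions on the product of open simplices. So almost all emission probabilities are generic. Assume that ours are.

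Give each edge $i\to j$ with $p_{ij}>0$ the weight $\log p_{ij}+\log f_j(0)-\lambda$, where $\lambda$ is chosen so that the largest mean weight of a simple cycle is $0$. By genericity, all simple cycles of weight $0$ have the same vertex set. Fix a vertex $o$ in this set. Every cycle avoiding $o$ has negative weight. Hence the weights of walks avoiding $o$ tend to $-\infty$, uniformly, as their length grows.

Define two quantities:

* $U(i)$ is the largest weight of a walk from $i$ to $o$.
* $U'(j)$ is the largest value of the weight of a walk from $o$ to some $l$, plus $\log p_{lj}+\log f_j(1)$.

Both maxima are finite and attained. Put $\theta(i)=U(i)+U'(i)$. Each $\theta(i)-\log f_i(1)$ is a rational combination of the finite numbers $\log p_{kl}$ and the numbers $\log f_l(0)$. By genericity the $\theta(i)$ are distinct. Let $i^*$ be their unique maximiser.

Let $M(i,j)$ be the largest score of a path that leaves state $i$, reads the word $0^N1$, and ends in state $j$, minus $N\lambda$. For large $N$, primitivity and the remark on walks avoiding $o$ give
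$$-\infty<M(i,j)\le U(i)+U'(j)\qquad\text{for all }i,j.$$
By inserting cycles of weight $0$ at $o$, we can choose such an $N$ with $M(i^*,i^*)=\theta(i^*)$. Fix this $N$.

Consider a geodesic across the word $1(0^N1)^n$, with states $i_0,\dots,i_n$ at the letters $1$. Compare it with the best path having the same endpoints and passing through $i^*$ at all intermediate letters $1$. This gives
$$M(i_0,i^*)+(n-2)\theta(i^*)+M(i^*,i_n)\le U(i_0)+U'(i_n)+\sum_{k=1}^{n-1}\theta(i_k).$$
So the number of $k$ with $i_k\ne i^*$ is bounded independently of $n$. For large $n$, any two geodesics across this word therefore meet.

The word a.s. occurs infinitely often, because all emission probabilities are positive. Since distinct lanes never meet, $r=1$. ∎
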